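\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}\newtheorem{Def}{Definition}
\theoremstyle{plain}\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}\newtheorem{Rem}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title{Littlewood--Paley--Rubio de Francia inequality in multiparameter Morrey--Campanato spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osipov carried Rubio de Francia's inequality over to $\BMO$ and H\"older classes by means of a pointwise estimate for maximal functions, and asked for a multidimensional version. We prove such an estimate for arbitrary rectangles in $\R^n$ and, more generally, for H\"ormander--Marcinkiewicz multipliers with arbitrary disjoint supports. The conditions on the integrability exponent, on the degree of the polynomials, and on the order of smoothness of the multipliers are optimal.
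\end{abstract}

\section{History}\label{Hist}
For a set $\Delta\subset\R^n$ we write $M_\Delta f=(\widehat f\chi_\Delta)^\vee$, and for $c\in\R^n$ we put $e_c(x)=e^{2\pi\mathrm{i}\,c\cdot x}$. Rubio de Francia's theorem~\cite{Ru} states that
\begin{equation}\label{RF}
\Big\|\Big(\sum_m|M_{\Delta_m}f|^2\Big)^{1/2}\Big\|_{L^p}\le C_p\|f\|_{L^p},\qquad 2\le p<\infty,
\end{equation}
for arbitrary disjoint intervals $\Delta_m\subset\R$. Journ\'e~\cite{Jo1} extended it to rectangles in $\R^n$ (their sides are always parallel to the axes); see also the survey~\cite{La}. The dual inequality was pushed to $p=1$ by Bourgain~\cite{Bo} and to $0<p<1$ by Kislyakov and Parilov~\cite{KiPa}. For rectangles this was done by Osipov~\cite{Os1,Os2}.

The other end of the scale was treated by Osipov in~\cite{Os}. The sharp cutoffs are unbounded on $\BMO$, so he split them in two. Fix $\psi^1,\psi^2\in C^\infty([0,1])$ with
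$$
\supp\psi^1\subset\big[0,\tfrac23\big],\qquad\supp\psi^2\subset\big[\tfrac13,1\big],\qquad\psi^1+\psi^2=1\ \text{ on }[0,1],
$$
and extend them by zero. Let $\psi_m^\sigma$ be the affine copy of $\psi^\sigma$ on $\Delta_m$, let $c_m^\sigma$ be the end of $\Delta_m$ at which this copy jumps, and put $S^\sigma f=\{e_{-c_m^\sigma}(\widehat f\psi_m^\sigma)^\vee\}_m$. If no $\Delta_m$ has the origin in its interior, the main theorem of~\cite{Os} gives the pointwise estimate
\begin{equation}\label{OsEst}
M_{r,2,s}(S^\sigma f)\le CM_{i,2,s}f,\qquad-\tfrac12<s\le i,\quad r\ge1,\quad r>\max\{s,i-1\}.
\end{equation}
Here $M_{i,p,s}$ is the maximal function that measures smoothness of order $s$ by $L^p$-approximation with polynomials of degree less than~$i$ (see Definition~\ref{DefM}). In the same paper Osipov asked for a multidimensional version of~\eqref{OsEst}.

Later, Malinnikova and Osipov~\cite{MaOs} gave a variant of~\eqref{OsEst} with $L^p$-averages, $p\ge2$, for multipliers smooth at both ends, and applied it to Triebel--Lizorkin and Besov spaces. Recent progress has concerned size rather than smoothness: we mention the sparse bounds of~\cite{DFPR} and the counterexamples~\cite{ShSh,Kr} to the $A_1$ conjecture of Rubio de Francia. All these results are one-dimensional, and we know of no earlier answer to Osipov's question.

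Here we answer it. For arbitrary rectangles in $\R^n$, estimate~\eqref{OsEst} holds with every $p\ge2$ in place of~$2$ and under the sole condition $r>s$, provided oscillations are measured over rectangles, in the product sense. The operators $S^\sigma$ are also bounded on the product $\BMO$ of Chang and Fefferman. If $n\ge2$ and oscillations are measured over cubes, the estimate holds exactly for $s<(1-n)/p$, so it fails for the ordinary $\BMO$ and H\"older classes. We shall also see that the shape of the sets $\Delta_m$ plays no role. What matters is that the supports are disjoint and that each multiplier, taken separately, is smooth enough.

\section{Preliminaries}
\paragraph{Product structure.}
We fix a decomposition $\R^n=\R^{n_1}\times\dots\times\R^{n_d}$ and write $x=(x_1,\dots,x_d)$, $\n=(n_1,\dots,n_d)$, $\one=(1,\dots,1)$. Inequalities between vectors are understood componentwise. We put $2^jx=(2^{j_1}x_1,\dots,2^{j_d}x_d)$ and $|j|=\sum|j_\nu|$ for $j\in\Z^d$. For $A\subset\{1,\dots,d\}$, we denote by $A'$ the complement of~$A$ and by $x_A$ the component of $x$ in $\R^A=\prod_{\nu\in A}\R^{n_\nu}$. The space $\R^\varnothing$ is a point of unit mass.

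A \emph{box} is a product $Q=Q_1\times\dots\times Q_d$ of cubes $Q_\nu\subset\R^{n_\nu}$. We write $\ell(Q)^s=\prod\ell(Q_\nu)^{s_\nu}$, where $\ell$ is the side length, and
$$
\langle h\rangle_{p,Q}=\Big(\frac1{|Q|}\int_Q|h|^p\Big)^{1/p},\qquad B_k=\prod_\nu[-2^{k_\nu},2^{k_\nu}]^{n_\nu},\quad k\in\Z^d.
$$
Thus, boxes are cubes if $d=1$ and rectangles if $d=n$. The Hardy--Littlewood maximal operator over boxes is denoted by $\mathcal M$. It is bounded on $L^q$ and on $L^q(l^2)$, $1<q<\infty$, by iteration of the Fefferman--Stein inequality~\cite{FeSt}.

\paragraph{Maximal functions.}
For $i\in\Z_+^d$, let $\mathcal P_i$ consist of the sums $P_1+\dots+P_d$ of locally integrable functions, where $P_\nu$ is a polynomial in $x_\nu$ of degree less than $i_\nu$ whose coefficients depend on the other variables ($P_\nu=0$ if $i_\nu=0$). Functions may be scalar-valued or $l^2$-valued.

\begin{Def}\label{DefM}
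For $1\le p<\infty$, $s\in\R^d$, and $h\in L^1_\loc$, we put
$$
\osc_{i,p}(h;Q)=\inf_{P\in\mathcal P_i}\langle h-P\rangle_{p,Q},\qquad M_{i,p,s}h(x)=\sup_{Q\ni x}\frac{\osc_{i,p}(h;Q)}{\ell(Q)^s},
$$
where $Q$ runs over boxes. The Morrey--Campanato seminorm of $h$ is $\|h\|_{i,p,s}=\sup_xM_{i,p,s}h(x)$.
\end{Def}
For $d=1$ these are the objects used in~\cite{Os}. For $d=n$, $i=\one$, and $p=2$ we get the rectangular $\BMO$ if $s=0$, and the H\"older classes with dominating mixed smoothness if $0<s<\one$.

Let $\Pi_{Q_\nu}$ be the orthogonal projection of $L^2(Q_\nu)$ onto the polynomials of degree less than $i_\nu$. We apply it in the variable $x_\nu$ and regard the result as a polynomial on all of $\R^{n_\nu}$. Put $D^i_Q=\prod_\nu(\Id-\Pi_{Q_\nu})$.

\begin{Rem}\label{Proj}
The operator $D_Q^i$ annihilates $\mathcal P_i$, and $h-D_Q^ih\in\mathcal P_i$. Moreover,
$$
\langle D^i_{B_k}h\rangle_{p,B_{k+u}}\le C\,2^{u\cdot(i+\n)}\osc_{i,p}(h;B_{k+u}),\qquad u\in\Z_+^d.
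$$
\end{Rem}
\begin{proof}
The first claims hold because the projections commute. If $d=1$, then
$$
\sup_{B_{k+u}}|\Pi_{B_k}h|\le C2^{ui}\langle h\rangle_{1,B_k}\le C2^{u(i+n)}\langle h\rangle_{p,B_{k+u}}.
$$
We apply this in each variable to $h-P$, $P\in\mathcal P_i$.
\end{proof}
We call $f$ \emph{tempered} if $(1+|x|)^{-N}f\in L^1$ for some $N$. By Fact~\ref{Proj}, a function for which $M_{i,p,s}f$ is finite at one point becomes tempered after subtraction of an element of $\mathcal P_i$. So there is no loss in considering only tempered functions.

\paragraph{Littlewood--Paley pieces.}
On each $\R^{n_\nu}$ we fix a smooth, radially nonincreasing function $\Phi_\nu$ equal to $1$ for $|\xi_\nu|\le1$ and to $0$ for $|\xi_\nu|\ge2$. Let $L_k^\nu$ be the operator with multiplier $\Phi_\nu(2^{-k}\xi_\nu)$. For $j\in\Z^A$ we put
$$
V_j^A=\prod_{\nu\in A}(L^\nu_{j_\nu}-L^\nu_{j_\nu-1}),
$$
and we omit $A$ if it is the whole set. The multiplier of $V_j$ is $\phi(2^{-j}\xi)$, where $\phi(\xi)=\prod_\nu(\Phi_\nu(\xi_\nu)-\Phi_\nu(2\xi_\nu))$. We have $\sum_j\|V_jh\|_{L^2}^2\le\|h\|_{L^2}^2$. For $\beta\in(0,\infty)^d$ we use the Sobolev norm and the weights
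$$
\|u\|_{H^\beta}=\Big\|u^\vee(x)\prod_\nu(1+|x_\nu|)^{\beta_\nu}\Big\|_{L^2},\qquad
w_j^A(x_A)=\prod_{\nu\in A}\frac{2^{j_\nu n_\nu}}{(1+2^{j_\nu}|x_\nu|)^{2\beta_\nu}}.
$$

\paragraph{Product $\BMO$.}
For a dyadic box $R$ with $\ell(R_\nu)=2^{-j_\nu}$, we write $V_R=V_j$. We put
$$
\|h\|_{\mathcal C}^2=\sup_{\mathcal R}\frac1{|\bigcup\mathcal R|}\sum_{R\in\mathcal R}\int_R|V_Rh|^2,
$$
where $\mathcal R$ runs over finite families of dyadic boxes. Let $d=n$, and let $\mathcal H_A$ be the product of the Hilbert transforms in the variables $x_\nu$, $\nu\in A$. The product space $H^1$ consists of the functions $u$ with $\sum_A\|\mathcal H_Au\|_{L^1}<\infty$, and $\BMO$ is its dual. By the Hahn--Banach theorem, every $f\in\BMO$ can be written as
\begin{equation}\label{BMORep}
f=\sum_A\mathcal H_Af_A,\qquad\sum_A\|f_A\|_{L^\infty}\le C\|f\|_{\BMO}.
\end{equation}
By the theorem of Chang and Fefferman~\cite{ChFe}, $\|\cdot\|_{\mathcal C}$ is an equivalent norm on $\BMO$. For $l^2$-valued functions we take it as the definition of the $\BMO$ norm.

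\section{Main result and its discussion}
We begin with the case of rectangles and square integrable functions.

\begin{Th}\label{RectT}
Let $d=n$, $2\le p<\infty$, $i,r\in\Z_+^n$, $s\in\R^n$, and $r>s$. Let $\Delta_m=\prod_\nu[a_{m,\nu},b_{m,\nu}]$ be rectangles with disjoint interiors such that $0\notin(a_{m,\nu},b_{m,\nu})$ whenever $i_\nu\ge1$. For $\sigma\in\{1,2\}^n$, put
$$
\psi_m^\sigma(\xi)=\prod_\nu\psi^{\sigma_\nu}\Big(\frac{\xi_\nu-a_{m,\nu}}{b_{m,\nu}-a_{m,\nu}}\Big),\qquad
S^\sigma f=\big\{e_{-c_m^\sigma}(\widehat f\psi_m^\sigma)^\vee\big\}_m,
$$
where $c_m^\sigma$ is the vertex with coordinates $a_{m,\nu}$ for $\sigma_\nu=1$ and $b_{m,\nu}$ for $\sigma_\nu=2$. Then for $f\in L^2(\R^n)$ we have, at every point,
$$
M_{r,p,s}(S^\sigma f)\le CM_{i,p,s}f.
$$
The constant $C$ is independent of $f$ and of the rectangles.
\end{Th}

Now we pass to the general statement, in which $d$ is arbitrary. Consider a finite or countable family of multipliers $\mu_m$ and points $c_m\in\R^n$, and put
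$$
Tf=\big\{e_{-c_m}(\widehat f\mu_m)^\vee\big\}_m,\qquad f\in L^2.
$$
We impose the following conditions, with some $K$ and some $\beta>\n/2$:
\begin{enumerate}
\item[(i)] each point lies in at most $K$ of the sets $\{\mu_m\ne0\}$;
\item[(ii)] $\|\phi(\xi)\,\mu_m(c_m+2^j\xi)\|_{H^\beta}\le K$ for all $m$ and all $j\in\Z^d$;
\item[(iii)] if $i_\nu\ge1$, then $|\xi_\nu-c_{m,\nu}|\le K|\xi_\nu|$ wherever $\mu_m(\xi)\ne0$.
\end{enumerate}
Condition (ii) is the usual H\"ormander--Marcinkiewicz condition, centered at $c_m$. It implies that the $\mu_m$ are uniformly bounded and that $\mu_m$ is continuous off the subspaces $\{\xi_\nu=c_{m,\nu}\}$. On these subspaces we set $\mu_m=0$.

The operator $V_jT$ corresponds to the multipliers $\mu_m(\xi)\phi(2^{-j}(\xi-c_m))$. If they are smooth, it acts on any tempered $f$. In general, we first remove from $f$ the low frequencies that these multipliers do not see; the resulting function $T_jf$ is defined by~\eqref{Tj} below.

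\begin{Th}\label{MainT}
Let $2\le p<\infty$, $i,r\in\Z_+^d$, and $s\in\R^d$. Suppose that \textup{(i)--(iii)} hold and
$$
r_\nu>s_\nu,\qquad\beta_\nu>\frac{n_\nu}2+\max\{s_\nu,0\},\qquad\nu=1,\dots,d.
$$
Let $f$ be a tempered function such that $M_{i,p,s}f$ is finite at some point. Then
\begin{enumerate}
\item[\textup{1)}] the functions $D^r_{B_0}\sum_{j\in[-N,N]^d}T_jf$ converge in $L^p_\loc(\R^n,l^2)$, as $N\to\infty$, to a function $\widetilde Tf$\textup;
\item[\textup{2)}] if $f\in L^2$, then $\widetilde Tf-Tf\in\mathcal P_r$\textup;
\item[\textup{3)}] at every point we have
$$
M_{r,p,s}(\widetilde Tf)\le CM_{i,p,s}f,
$$
where $C$ depends only on $\n$, $p$, $i$, $r$, $s$, $\beta$, and $K$.
\end{enumerate}
\end{Th}

This implies Theorem~\ref{RectT}. Indeed, (i) is clear for $\mu_m=\psi_m^\sigma$ and $c_m=c_m^\sigma$. Condition (ii) holds for every $\beta$, because $|\xi|^k|(\psi^1)^{(k)}(\xi)|\le C_k$ for $\xi\ne0$, and likewise for $\psi^2(1+\xi)$. To check (iii), let $0\notin(a,b)$ and $a\le\xi\le a+\frac23(b-a)$. If $a\ge0$, then $\xi-a\le|\xi|$, and if $b\le0$, then $\xi-a\le2(b-\xi)\le2|\xi|$. The other end is symmetric.

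For $n=1$ and $p=2$ we recover both theorems of~\cite{Os}, without the restriction $r>i-1$. Taking suprema, we also get $\|\widetilde Tf\|_{r,p,s}\le C\|f\|_{i,p,s}$.

The result can be restated with no smoothing and no assumption on the position of the rectangles. The price is that polynomials are replaced by exponential polynomials.

\begin{Cor}\label{SharpC}
Let $p,i,r,s$ be as in Theorem~\textup{\ref{RectT}}, let $\Delta_m$ be arbitrary rectangles with disjoint interiors, and let $f\in L^2$. For every rectangle $Q$ and every $x\in Q$,
$$
\inf\big\langle\{M_{\Delta_m}f-P_m\}_m\big\rangle_{p,Q}\le C\ell(Q)^sM_{i,p,s}f(x).
$$
Here $P_m$ runs over the sums of functions $e_cP$ with $P\in\mathcal P_r$ and $c_\nu\in\{a_{m,\nu},b_{m,\nu},0\}$. In particular, $M_{0,p,s}(\{M_{\Delta_m}f\}_m)\le CM_{i,p,s}f$ if $s<0$.
\end{Cor}
\begin{proof}
Cut the rectangles by the coordinate hyperplanes. In each orthant, apply Theorem~\ref{RectT} and the identity $M_{\Delta_m}f=\sum_\sigma e_{c_m^\sigma}(S^\sigma f)_m$.
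\end{proof}
For $i=r=0$ and $s=-\one/p$ this is~\eqref{RF}, which is not used in our proofs.

Product $\BMO$ is not determined by oscillations over rectangles, so it requires a separate statement.

\begin{Th}\label{BMOT}
If the interiors of the rectangles $\Delta_m$ are disjoint and do not meet the coordinate hyperplanes, then $\|S^\sigma f\|_{\mathcal C}\le C\|f\|_{\BMO}$ for all $f$ in the product $\BMO$.
\end{Th}
Here the components of $V_jS^\sigma f$ are defined by pairing $f$ with their kernels, which are Schwartz functions in $H^1$.

\paragraph{Concerning cubes.}
One might try to keep the rectangles $\Delta_m$ but measure oscillations over cubes. The next theorem says exactly when this is possible.

\begin{Th}\label{CubeT}
Let $d=1$, $n\ge2$, $2\le p<\infty$, $i,r\in\Z_+$, and $-n/p\le s\le i$.
\begin{enumerate}
\item[\textup{1)}] If $s<(1-n)/p$, then $M_{r,p,s}(Uf)\le CM_{i,p,s}f$ for $f\in L^2$ and arbitrary rectangles with disjoint interiors. Here $U$ is $S^\sigma$ or $\{M_{\Delta_m}\}_m$.
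\item[\textup{2)}] Let $s\ge(1-n)/p$, and let $\theta_1,\dots,\theta_n$ be nonzero elements of $L^\infty([0,1])$. Let $\mu_m$ be the affine copy of $\theta_1\otimes\dots\otimes\theta_n$ on $\Delta_m$. Then, whatever the points $c_m$ are, the inequality $\|Tf\|_{r,p,s}\le C\|f\|_{i,p,s}$ cannot hold uniformly over $f\in\mathcal S$ and finite families of disjoint rectangles in $(0,\infty)^n$.
\end{enumerate}
\end{Th}
On the other hand, Theorem~\ref{MainT} with $d=1$ does give estimates over cubes, for all $s$, if the multipliers are, say, translates and dilates of a smooth bump on disjoint balls or cubes that lie in $\R^n\setminus\{0\}$ at a distance from the origin at least comparable to their size.

\paragraph{Concerning optimality.}
None of the three numerical conditions in Theorem~\ref{MainT} can be relaxed, and (ii) is essentially necessary.

\begin{Th}\label{OptT}
\textup{1)} Let $s>-\n/2$. Suppose that the $\mu_m$ are bounded and $M_{r,2,s}(Tf)\le CM_{0,2,s}f$ for all $f\in L^2$. Then \textup{(ii)} holds with $\beta=s+\n/2$.

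\textup{2)} Let $n=1$, $i=0$, and $s\ge-1/p$. The estimate for the operators $S^1$ fails if $1\le p<2$, and it fails if $r\le s$. The estimate of Theorem~\textup{\ref{MainT}} fails if $\beta=\frac12+\max\{s,0\}$.
\end{Th}
Thus, for uniformly bounded multipliers satisfying (i) and for $s^0>0$, the inequality $M_{r,2,s}(Tf)\le C_{r,s}M_{0,2,s}f$ holds for all $0\le s<s^0$ and $r>s$ \emph{if and only if} (ii) holds for all $\beta<s^0+\n/2$. We do not describe the admissible multipliers at a single fixed~$s$.

\paragraph{Comparison with earlier considerations.}
In~\cite{Os}, the operator $S^\sigma$ is factored through Rubio de Francia's operator for intervals aligned with dyadic lattices, and a second operator merges the pieces. We use neither. Instead, we note that disjointly supported functions are almost orthogonal in every space $H^\beta$ (Lemma~\ref{Glue}). No novelty is claimed for this elementary lemma. Norms defined by differences have served in inequalities with power weights since Hirschman~\cite{Hi}, and for intervals and $\beta<1/2$ the lemma is the Fourier side of Rubio de Francia's inequality with such weights~\cite{Ru2}. Accordingly, our results for $s<0$ are close to weighted inequalities, and the main interest lies in $s\ge0$.

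The route to $L^p$ through a Carleson estimate is Journ\'e's~\cite{Jo1,La}. Our criterion in Section~\ref{Loc} is of the same type as that of Carbery and Seeger~\cite{CaSe}, whose theory was applied to rectangles in~\cite{Os2}. Lemma~\ref{Cover} is a variant of the covering lemmas of Journ\'e~\cite{Jo2} and Pipher~\cite{Pi}. We give full proofs, since we need operators between Hilbert spaces and minimal smoothness.

\section{Gluing of multipliers}
\begin{Le}\label{Glue}
Let $u_m\in H^\beta$ be finitely many functions such that each point lies in at most $K$ of the sets $\{u_m\ne0\}$. Then $\|\sum u_m\|_{H^\beta}^2\le CK\sum\|u_m\|_{H^\beta}^2$.
\end{Le}
\begin{proof}
Fix an integer $N>\max\beta_\nu$, and let $\delta_{h_\nu}$ be the difference in the $\nu$th variable with step $h_\nu$. The integral of $|e^{2\pi\mathrm{i}\,h_\nu\cdot x_\nu}-1|^{2N}|h_\nu|^{-n_\nu-2\beta_\nu}$ in $h_\nu$ equals $c|x_\nu|^{2\beta_\nu}$. Hence, by the Plancherel theorem,
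$$
\|u\|_{H^\beta}^2\asymp\sum_A\int_{\R^A}\Big\|\prod_{\nu\in A}\delta_{h_\nu}^Nu\Big\|_{L^2}^2\prod_{\nu\in A}\frac{dh_\nu}{|h_\nu|^{n_\nu+2\beta_\nu}}.
$$
Each difference involves at most $(N+1)^d$ points. So, for fixed $\xi$ and $h$, it is nonzero for at most $K(N+1)^d$ of the functions $u_m$. It remains to apply the Cauchy inequality to the sum over~$m$.
\end{proof}

Note that for $h\in L^2$, the function $V_j^Ah$ is a smooth function of $x_A$ with values in $L^2(\R^{A'})$. So it makes sense to fix $x_A$.

\begin{Le}\label{Basic}
Under \textup{(i)} and \textup{(ii)}, for all $A$, $j\in\Z^A$, $x_A\in\R^A$, and $f\in L^2$,
$$
\int_{\R^{A'}}|V_j^ATf(x_A,x_{A'})|^2\,dx_{A'}\le C\int_{\R^n}w_j^A(x_A-y_A)|f(y)|^2\,dy.
$$
\end{Le}
\begin{proof}
For $A=\varnothing$ this follows from $\sum|\mu_m|^2\le C$. Next, let $A$ be the whole set. Fix $x$ and a finite sequence $z$ with $|z|_{l^2}\le1$. We have
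$$
\sum_mz_m(V_jTf)_m(x)=\int f(y)\,u^\vee(x-y)\,dy,
$$
where
$$
u(\xi)=\sum_mz_me_{-c_m}(x)\,\mu_m(\xi)\,\phi(2^{-j}(\xi-c_m)).
$$
The $H^\beta$-norm is translation invariant. Therefore, (i), (ii), and Lemma~\ref{Glue} give
$$
\int|u^\vee|^2/w_j=\|u(2^j\,\cdot)\|_{H^\beta}^2\le C.
$$
The Cauchy--Schwarz inequality yields $|V_jTf(x)|^2\le C(w_j*|f|^2)(x)$.

Now let $A$ be arbitrary. Since $\beta>\n/2$, fixing $\xi_{A'}$ defines a bounded map from $H^\beta$ to $H^{\beta_A}(\R^A)$, again by the Cauchy--Schwarz inequality. Also, the functions $\phi(2^{-j}\cdot)$ form a partition of unity with at most two nonzero terms in each variable. Hence, for every $\xi_{A'}$, the multipliers $\mu_m(\cdot,\xi_{A'})$ satisfy (i) and (ii) on $\R^A$ with the centers $(c_m)_A$ and the constant $CK$. Let $T^{\xi_{A'}}$ be the corresponding operator, and let $\mathcal F$ be the Fourier transform in $x_{A'}$. By the Plancherel theorem, the left-hand side of the required inequality equals
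$$
\int\big|V_j^AT^{\xi_{A'}}[\mathcal Ff(\cdot,\xi_{A'})](x_A)\big|^2\,d\xi_{A'}.
$$
We apply the case already proved and then the Plancherel theorem once more.
\end{proof}

\section{Localized operators}\label{Loc}
In this section $\beta>\n/2$ is fixed, and $E$ and $F$ are separable Hilbert spaces. No constant depends on these spaces.

\begin{Def}
A linear operator $U\colon L^2(\R^n,E)\to L^2(\R^n,F)$ is \emph{localized} if
\begin{equation}\label{LocDef}
\|V_j^AUf(x_A,\cdot)\|_{L^2(\R^{A'},F)}^2\le\int_{\R^n}w_j^A(x_A-y_A)|f(y)|^2\,dy
\end{equation}
for all $A$, $j$, $x_A$, and $f$. For $A=\varnothing$ this means that $\|U\|\le1$.
\end{Def}
By Lemma~\ref{Basic}, a constant multiple of $T$ is localized. The point of the definition is that it survives fixing some of the variables.

\begin{Rem}\label{Section}
Let $U$ be localized. Fix $A$, $j$, $x_A$, and put $E_1=L^2(w_j^A(x_A-y_A)\,dy_A,E)$. Regard $f$ as an $E_1$-valued function of $y_{A'}$. Then $f\mapsto V_j^AUf(x_A,\cdot)$ extends to a localized operator from $L^2(\R^{A'},E_1)$ to $L^2(\R^{A'},F)$.
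\end{Rem}
\begin{proof}
The required inequality for $A_1\subset A'$ is~\eqref{LocDef} for $A\cup A_1$. The functions $f\in L^2(\R^n,E)$ are dense in $L^2(\R^{A'},E_1)$.
\end{proof}

We need the following covering lemma, whose proof is postponed to Section~\ref{CoverSec}. For a dyadic cube $I$, we denote by $I^{(k)}$ its $k$th ancestor.

\begin{Le}\label{Cover}
Let $\mathcal R$ be a finite family of dyadic boxes with union $\Omega$. One can assign a vector $k(R)\in\Z_+^d$ to each $R\in\mathcal R$ so that the following holds.
\begin{enumerate}
\item[\textup{1)}] The union $\widetilde\Omega$ of the boxes $\prod_\nu3R_\nu^{(k_\nu(R))}$ satisfies $|\widetilde\Omega|\le C|\Omega|$.
\item[\textup{2)}] Let $A\ne\varnothing$ and $k\in\Z_+^A$. For a dyadic box $I\subset\R^A$, let $\mathcal R_{I,k}$ consist of the boxes $R\in\mathcal R$ with $R_A=I$ and $k_A(R)=k$. Then
$$
\sum_I\Big|\bigcup\mathcal R_{I,k}\Big|\le C|\Omega|\prod_{\nu\in A}(1+k_\nu).
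$$
\end{enumerate}
\end{Le}

\begin{Le}\label{Carl}
If $U$ is localized, then $\|Uf\|_{\mathcal C}\le C\|f\|_{L^\infty}$ for $f\in L^2\cap L^\infty$.
\end{Le}
\begin{proof}
We use induction on $d$. For $d=0$ the claim is $\|U\|\le1$. Let $d\ge1$ and $\|f\|_{L^\infty}\le1$. Fix a family $\mathcal R$ and apply Lemma~\ref{Cover}. Dyadic boxes with the same side lengths are disjoint, so
$$
\sum_{R\in\mathcal R}\int_R|V_RU(f\chi_{\widetilde\Omega})|^2\le\|f\chi_{\widetilde\Omega}\|_{L^2}^2\le C|\Omega|.
$$
It remains to treat $g=f-f\chi_{\widetilde\Omega}$. For a dyadic box $I\subset\R^A$ and $k\in\Z_+^A$, let $g_{I,k}$ be the restriction of $g$ to the set where $y_\nu\notin3I_\nu^{(k_\nu)}$ for all $\nu\in A$. Since $g$ vanishes on $\widetilde\Omega$, the inclusion--exclusion formula gives
$$
g=\sum_{A\ne\varnothing}(-1)^{\#A+1}g_{R_A,\,k_A(R)}\qquad\text{for each }R\in\mathcal R.
$$
So it suffices to fix $A\ne\varnothing$ and to prove that
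\begin{equation}\label{CarlGoal}
\sum_k\sum_I\sum_{R\in\mathcal R_{I,k}}\int_R|V_RUg_{I,k}|^2\le C|\Omega|.
\end{equation}
Fix $k$, $I$, and $x_A\in I$, and define $j\in\Z^A$ by $\ell(I_\nu)=2^{-j_\nu}$. On the support of $g_{I,k}$ we have $|x_\nu-y_\nu|\ge2^{k_\nu-j_\nu}$ for $\nu\in A$. Hence, in the notation of Fact~\ref{Section},
$$
\|g_{I,k}\|^2_{L^\infty(\R^{A'},E_1)}\le C2^{-\varepsilon|k|},\qquad\varepsilon=\min_\nu(2\beta_\nu-n_\nu)>0.
$$
We apply the induction hypothesis to the operator from Fact~\ref{Section} and to the boxes $R_{A'}$, $R\in\mathcal R_{I,k}$. Then we integrate over $x_A\in I$. This shows that the inner sum in~\eqref{CarlGoal} is at most $C2^{-\varepsilon|k|}|\bigcup\mathcal R_{I,k}|$. Now \eqref{CarlGoal} follows from part~2) of Lemma~\ref{Cover}.
\end{proof}

\paragraph{Proof of Theorem~\ref{BMOT}.}
By Lemmas~\ref{Basic} and~\ref{Carl}, $\|S^\sigma g\|_{\mathcal C}\le C\|g\|_{L^\infty}$ for $g\in L^2\cap L^\infty$. Truncation and Fatou's lemma extend this to all bounded~$g$. Each component of $V_jS^\sigma$ has a smooth multiplier supported in one open orthant, where $\mathcal H_A$ acts as a unimodular constant. So~\eqref{BMORep} gives $|V_jS^\sigma f|\le\sum_A|V_jS^\sigma f_A|$, and the theorem follows.

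\medskip
The passage from Lemma~\ref{Carl} to $L^p$ is a standard stopping time argument.

\begin{Le}\label{Lp}
If $U$ is localized and $2\le p<\infty$, then $\|Uf\|_{L^p}\le C_p\|f\|_{L^p}$ for $f\in L^2\cap L^p$.
\end{Le}
\begin{proof}
Let $p>2$, $q=p/(p-1)$, and $|f|\le\chi_Y$ with $0<|Y|<\infty$. Take $g\in L^2\cap L^q$ with $\|g\|_{L^q}=1$. Let $\widetilde V_j$ have the multiplier $\widetilde\phi(2^{-j}\xi)$, where $\widetilde\phi$ is a product of real smooth functions supported in annuli and $\widetilde\phi=1$ on $\supp\phi$. For a dyadic box $R$ with $V_R=V_j$, put $b_R=\sup_R|\widetilde V_j^2g|$. Then $b_R\le C\inf_R\mathcal M(\widetilde V_jg)$. By the Fefferman--Stein inequality and the Littlewood--Paley inequality in each variable, the function $\Gamma=(\sum_Rb_R^2\chi_R)^{1/2}$ satisfies $\|\Gamma\|_{L^q}\le C$.

Put $O_k=\{\Gamma>2^k\}$, so that $|O_k|\le C2^{-kq}$. Let $\mathcal R_k$ consist of the boxes $R$ with $|R\cap O_k|>|R|/2\ge|R\cap O_{k+1}|$. Every box with $b_R>0$ belongs to exactly one $\mathcal R_k$. The $L^2$-boundedness of $\mathcal M$ gives $|\bigcup\mathcal R_k|\le C|O_k|$, and therefore
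$$
\sum_{R\in\mathcal R_k}|R|b_R^2\le2\int_{\bigcup\mathcal R_k\setminus O_{k+1}}\Gamma^2\le C4^k|O_k|.
$$
By Lemma~\ref{Carl} and the $L^2$-bound for $U$,
$$
\sum_{R\in\mathcal R_k}\int_R|V_RUf|^2\le C\min\{|O_k|,|Y|\}.
$$
Since $\langle Uf,g\rangle=\sum_j\langle V_jUf,\widetilde V_j^2g\rangle$, we obtain
$$
|\langle Uf,g\rangle|\le C\sum_{k\in\Z}\min\big\{2^{k(1-q)},\,2^{k(1-q/2)}|Y|^{1/2}\big\}\le C|Y|^{1/p}.
$$
Splitting a general $f$ according to its level sets, we see that $U$ maps $L^{p,1}$ to $L^p$ for every $p\in(2,\infty)$. The Marcinkiewicz interpolation theorem finishes the proof.
\end{proof}

We return to the operator $T$. Below, $\gamma=(\gamma_\nu)_{\nu\in A}$ is a multi-index in the variables $x_A$.

\begin{Le}\label{Mixed}
Under \textup{(i)} and \textup{(ii)}, for $2\le p<\infty$, $f\in L^2\cap L^p$, and all $A$, $j$, $x_A$, we have
\begin{multline*}
\|\partial^\gamma V_j^ATf(x_A,\cdot)\|_{L^p(\R^{A'})}\\
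\le C_\gamma\prod_{\nu\in A}2^{j_\nu|\gamma_\nu|}\,\Big\|\Big(\int w_j^A(x_A-y_A)|f(y_A,\cdot)|^2\,dy_A\Big)^{1/2}\Big\|_{L^p(\R^{A'})}.
\end{multline*}
\end{Le}
\begin{proof}
For $\gamma=0$, combine Lemma~\ref{Basic}, Fact~\ref{Section}, and Lemma~\ref{Lp}. In general, take $\omega\in C_c^\infty(\R^A)$ equal to $(2\pi\mathrm{i}\,\xi_A)^\gamma$ when all $|\xi_\nu|\le2$. The multipliers $\mu_m(\xi)\,\omega(2^{-j}(\xi-c_m)_A)$ satisfy (i) and (ii) uniformly in $j$. The corresponding operator $T'$ satisfies $\partial^\gamma V_j^AT=\prod_\nu2^{j_\nu|\gamma_\nu|}\,V_j^AT'$, so the case $\gamma=0$ applies.
\end{proof}

\section{Conclusion of the proof}
Now we prove Theorem~\ref{MainT}. Its hypotheses are invariant under the dilations $x\mapsto2^kx$, $k\in\Z^d$. A translation of $f$ translates each component of $Tf$ and multiplies it by a unimodular constant. So we may assume that $\lambda=M_{i,p,s}f(0)<\infty$.

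\paragraph{Removing low frequencies.}
Fix an integer $\kappa$ with $2^{\kappa-2}\ge K$ and put
$$
G_j=\prod_{\nu\colon i_\nu\ge1}(\Id-L^\nu_{j_\nu-\kappa}).
$$
By (iii), if $\mu_m(\xi)\phi(2^{-j}(\xi-c_m))\ne0$ and $i_\nu\ge1$, then $|\xi_\nu|\ge2^{j_\nu-\kappa+1}$. Therefore,
\begin{equation}\label{Absorb}
V_jTG_t=V_jT\quad\text{on }L^2\qquad\text{for }t\le j.
\end{equation}
For each $k\in\Z^d$ we partition $\R^n$ into the sets $X_{k,u}\subset B_{k+u+\one}$, $u\in\Z_+^d$, defined by the conditions
$$
|y_\nu|_\infty\le2^{k_\nu+1}\ \text{ if }u_\nu=0,\qquad2^{k_\nu+u_\nu}<|y_\nu|_\infty\le2^{k_\nu+u_\nu+1}\ \text{ if }u_\nu\ge1.
$$

\begin{Le}\label{Growth}
We have $\langle G_jf\rangle_{p,B_k}\le C\lambda2^{k\cdot s}$ whenever $k\ge-j$.
\end{Le}
\begin{proof}
The function $f-D^i_{B_k}f$ is a sum of tempered functions, each of which is a polynomial in some variable $x_\nu$ with $i_\nu\ge1$. So $G_jf=G_jD_{B_k}^if$. The kernel of $L^\nu_{j_\nu-\kappa}$ is a Schwartz function at the scale $2^{\kappa-j_\nu}\le C2^{k_\nu}$. Hence the norm of $G_j$ from $L^p(X_{k,u})$ to $L^p(B_k)$ is at most $C_N2^{-N|u|}$ for every $N$. By Fact~\ref{Proj},
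$$
\langle G_jf\rangle_{p,B_k}\le C_N\sum_u2^{-N|u|}\,2^{u\cdot\n/p}\,2^{u\cdot(i+\n)}\,2^{(k+u)\cdot s}\lambda,
$$
and it remains to take $N$ large.
\end{proof}

Since $p\ge2$ and $\beta>s+\n/2$, this lemma shows that $G_tf\in L^2(w_0)$ for every $t$. By Lemma~\ref{Basic}, $V_jT$ extends to a continuous map from $L^2(w_0)$ to the space of continuous $l^2$-valued functions with locally uniform convergence. We define
\begin{equation}\label{Tj}
T_jf=V_jTG_jf.
\end{equation}
The operators $G_t$ are bounded on $L^2(w_0)$, so~\eqref{Absorb} holds on this space. Also, $G_t=G_tG_{t'}$ if $t'\le t-\one$. For $t\le j$ and such a $t'$, both $V_jTG_jf$ and $V_jTG_tf$ are thus equal to $V_jTG_{t'}f$. Consequently,
\begin{equation}\label{Consist}
T_jf=V_jTG_tf\qquad\text{for }t\le j.
\end{equation}

\paragraph{Estimate on a box.}
Let $J=J_1\times\dots\times J_d$ be a product of finite intervals in $\Z$ containing $0$, and put $T^Jf=\sum_{j\in J}T_jf$.

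\begin{Le}\label{OneBox}
We have $\osc_{r,p}(T^Jf;B_0)\le C\lambda$. As $J$ increases to $\Z^d$, the functions $T^Jf$ satisfy the Cauchy condition in the seminorm $\osc_{r,p}(\cdot\,;B_0)$.
\end{Le}
\begin{proof}
For $t\in-\Z_+^d$ and $u\in\Z_+^d$, put $g_{t,u}=\chi_{X_{-t,u}}G_tf$. By Lemma~\ref{Growth},
\begin{equation}\label{gtu}
\langle g_{t,u}\rangle_{p,B_{u-t+\one}}\le C\lambda2^{(u-t)\cdot s}.
\end{equation}
For each $j\in J$ we use~\eqref{Consist} with $t_\nu=\min\{j_\nu,0\}$ and get $T_jf=\sum_uV_jTg_{t,u}$, where the series converges locally uniformly. Given $t$ and $u$, put
$$
A=\{\nu\colon t_\nu<0\text{ or }u_\nu>0\}.
$$
We first sum over the indices $j_\nu\ge0$ with $\nu\in A'$. This gives
\begin{equation}\label{Split}
T^Jf=\sum_{t,u}\sum_jW_A^JV_j^ATg_{t,u},\qquad W_A^J=\prod_{\nu\in A'}(L^\nu_{\max J_\nu}-L^\nu_{-1}),
\end{equation}
where $j$ now runs over the elements of $\prod_{\nu\in A}J_\nu$ with $\min\{j_\nu,0\}=t_\nu$. The operators $W_A^J$ act in the variables $x_{A'}$. They are uniformly bounded on $L^p(l^2)$ and converge strongly as $J$ increases.

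Consider one term $h=W_A^JV_j^ATg_{t,u}$, and put $v_\nu=u_\nu+j_\nu-t_\nu\ge0$ for $\nu\in A$. Let $x\in B_0$ and $y\in X_{-t,u}$. If $u_\nu\ge1$, then $2^{j_\nu}|x_\nu-y_\nu|\ge2^{v_\nu-1}$. If $\nu\in A$ and $u_\nu=0$, then $v_\nu=0$. Therefore,
$$
w_j^A(x_A-y_A)\le C\prod_{\nu\in A}2^{j_\nu n_\nu-2\beta_\nu v_\nu}.
$$
The $\nu$th factor of $B_{u-t+\one}$ has measure $C2^{(v_\nu-j_\nu)n_\nu}$ for $\nu\in A$ and measure $C$ for $\nu\in A'$. Let $|\gamma_\nu|=r_\nu$ if $t_\nu<0$, and $\gamma_\nu=0$ otherwise. Lemma~\ref{Mixed}, H\"older's inequality in $y_A$, and~\eqref{gtu} give
$$
\|\partial^\gamma h(x_A,\cdot)\|_{L^p(\R^{A'})}\le C\lambda\,2^{t\cdot r}\,2^{(u-t)\cdot s}\prod_{\nu\in A}2^{-(\beta_\nu-n_\nu/2)v_\nu},\qquad x\in B_0.
$$
In each variable with $t_\nu<0$, we successively subtract from $h$ its Taylor polynomial at $x_\nu=0$ of degree less than $r_\nu$. This changes $h$ by an element of $\mathcal P_r$, and the remainder is an integral of the derivatives just estimated. Since $v_\nu=u_\nu+\max\{j_\nu,0\}$ on $A$ and $u_\nu=0$ on $A'$, we get
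$$
\osc_{r,p}(h;B_0)\le C\lambda\,2^{t\cdot(r-s)}\,2^{-u\cdot(\beta-\n/2-s)}\prod_{\nu\in A}2^{-(\beta_\nu-n_\nu/2)\max\{j_\nu,0\}}.
$$
This bound does not depend on $J$. It is summable over $t$, $u$, and $j$, because $r>s$, $\beta>s+\n/2$, and $\beta>\n/2$. The first claim follows.

Next, $V_j^ATg_{t,u}\in L^p(\R^n,l^2)$ by Lemma~\ref{Lp}. So each term in~\eqref{Split} converges in $L^p$ as $J$ increases. The second claim follows by dominated convergence.
\end{proof}

Every box $Q\ni0$ lies in some $B_k$ with comparable side lengths. A dilation only shifts the set $J$, and $[-N,N]^d$ still contains $0$ after the shift if $N$ is large. Hence the functions $F_N=\sum_{j\in[-N,N]^d}T_jf$ form a Cauchy sequence in each seminorm $\osc_{r,p}(\cdot\,;Q)$. After a translation, the same argument shows that
\begin{equation}\label{Final}
\limsup_{N\to\infty}\,\osc_{r,p}(F_N;Q)\le C\ell(Q)^sM_{i,p,s}f(x)\qquad\text{for all }Q\text{ and }x\in Q.
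\end{equation}
By Fact~\ref{Proj}, the functions $D_{B_0}^rF_N$ converge in $L^p(B_k,l^2)$ for every $k\ge0$. This is claim~1), and claim~3) follows from~\eqref{Final}. If $f\in L^2$, then $T_jf=V_jTf$ by~\eqref{Absorb}, so $F_N\to Tf$ in $L^2$ and $\widetilde Tf=D^r_{B_0}Tf$. This proves claim~2) and Theorem~\ref{MainT}.

\section{Cubes and optimality}
We shall use the following remark. The set $\{|P|\colon P\in\mathcal P_r\}$, for $d=1$, is closed in $L^2(B_0)$, since $\mathcal P_r$ is finite-dimensional. So, if $|h|$ is not in this set, then all functions whose modulus is close enough to $|h|$ stay at a fixed positive distance from $\mathcal P_r$.

\paragraph{Proof of Theorem~\ref{CubeT}, part 1).}
It suffices to take $r=0$ and to estimate $\langle Uf\rangle_{p,B_0}$ by $\lambda=M_{i,p,s}f(0)$. We have
$$
\sup_{B_k}|\Pi_{B_k}f-\Pi_{B_{k+1}}f|=\sup_{B_k}|\Pi_{B_k}D^i_{B_{k+1}}f|\le C\lambda2^{ks},
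$$
and $\sup_{B_k}|\Pi_{B_k}f|\to0$ as $k\to\infty$, because $f\in L^2$. Since $s<0$, summing gives $\|f\|_{L^p(B_k)}\le C\lambda2^{k(s+n/p)}$.

Split $f$ into $f\chi_{B_0}$ and its restrictions $f_{k,\nu}$, $k\ge0$, $1\le\nu\le n$, to disjoint subsets of $B_{k+1}\cap\{|x_\nu|>2^k\}$. Here $x_\nu$ is the $\nu$th scalar coordinate. The first piece is handled by the $L^p$-boundedness of $U$. Choose $\tau$ with $s+n/p<\tau<1/p$. We apply Theorem~\ref{RectT} or Corollary~\ref{SharpC} at the origin, with $i=r=0$, with smoothness $\tau-1/p$ in the variable $x_\nu$, and with smoothness $-1/p$ in the others. A rectangle that contains the origin and meets the support of $f_{k,\nu}$ has $\nu$th side at least $2^k$. Therefore,
$$
\langle Uf_{k,\nu}\rangle_{p,B_0}\le C2^{-k\tau}\|f_{k,\nu}\|_{L^p}\le C\lambda2^{k(s+n/p-\tau)},
$$
which is summable.

\paragraph{Proof of Theorem~\ref{CubeT}, part 2).}
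Write $x=(x_1,x')\in\R\times\R^{n-1}$ and take
$$
\Delta_m=[1+4^{-m},\,1+2\cdot4^{-m}]\times[1,2]^{n-1},\qquad m=1,\dots,N.
$$
The function $\theta_1(\cdot-1)$, extended by zero, is not constant on $(1,4)$. So there is a function $\eta$ with $\widehat\eta\in C_c^\infty(1,4)$ and $\eta(0)=0$ such that $\eta_1=(\widehat\eta\,\theta_1(\cdot-1))^\vee$ does not vanish at $0$. Also choose $\zeta\in\mathcal S(\R^{n-1})$ such that $\zeta_1=(\widehat\zeta\prod_{\nu\ge2}\theta_\nu(\xi_\nu-1))^\vee$ is not identically zero. Put
$$
f(x)=e^{2\pi\mathrm{i}\,x_1}\zeta(x')\sum_{m=1}^N\eta(4^{-m}x_1).
$$
Since $\eta(0)=0$, the sum and each of its derivatives are bounded uniformly in $N$. Hence $\osc_{i,p}(f;Q)\le C\ell(Q)^i$ for $\ell(Q)\le1$, and $\langle f\rangle_{p,Q}\le C\ell(Q)^{(1-n)/p}$ for $\ell(Q)\ge1$. So $\|f\|_{i,p,s}\le C$.

The spectra of the summands are disjoint, and
$$
|(Tf)_m(x)|=|\eta_1(4^{-m}x_1)\,\zeta_1(x')|.
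$$
For large $m$ this is uniformly close to $|\eta_1(0)\zeta_1(x')|$ on $B_0$. The function $|\zeta_1|^2$ is real analytic and integrable on $\R^{n-1}$, so it is not a polynomial on $B_0$. By the remark above, $\osc_{r,2}((Tf)_m;B_0)\ge c>0$ for all $m\ge m_0$, where $c$ and $m_0$ do not depend on $N$ or on the points $c_m$. Thus $\|Tf\|_{r,p,s}\ge c'\sqrt{N-m_0}$.

\paragraph{Proof of Theorem~\ref{OptT}, part 1).}
Fix $m$. By dilation invariance, it suffices to verify (ii) for $j=0$. Choose $h\in C_c^\infty(B_0)$ that annihilates $\mathcal P_r$ and satisfies $h^\vee(\xi)\ne0$ when all $|\xi_\nu|\in[\frac12,2]$. For example, in each factor we may apply a power of the Laplacian to a narrow positive bump. Put $u=\mu_m(c_m+\cdot)\,h^\vee$. Then
\begin{equation}\label{Test}
\Big|\int fe_{-c_m}\widehat u\,\Big|=\Big|\int h\,(Tf)_m\Big|\le C\osc_{r,1}(Tf;B_0).
\end{equation}
Let $x\in B_0$ and $\beta=s+\n/2$. The right-hand side is at most
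$$
CM_{0,2,s}f(x)\le C\Big\|f(y)\prod_\nu|y_\nu-x_\nu|^{-\beta_\nu}\Big\|_{L^2}.
$$
By duality, $\int|\widehat u(y)|^2\prod_\nu|y_\nu-x_\nu|^{2\beta_\nu}dy\le C$. Averaging over $x\in B_0$ gives $\|u\|_{H^\beta}\le C$. It remains to multiply $u$ by $\phi/h^\vee\in C_c^\infty$.

\paragraph{Proof of Theorem~\ref{OptT}, part 2).}
\emph{The case $p<2$.} We adapt the classical example for~\eqref{RF}. Take $\Delta_m=[m,m+1]$, $1\le m\le N$, and let $f$ be the indicator of $[2,2+\delta/N]$ divided by its length. Then $M_{0,p,s}f(0)\le C\|f\|_{L^p}=C(N/\delta)^{1-1/p}$. On the other hand,
$$
(S^1f)_m(x)=(\psi^1)^\vee(x-2)+O(\delta)
$$
uniformly in $m$ and $x$, and $(\psi^1)^\vee$ is not a polynomial on any interval. For a small fixed $\delta$ we get $\osc_{r,p}(S^1f;B_0)\ge cN^{1/2}$. This forces $p\ge2$.

\emph{The case $r\le s$.} Take the single interval $[0,1]$. For smooth $g$, Taylor's formula gives $M_{r,p,s}g(0)\ge c|g^{(r)}(0)|$. If $|f(y)|\le|y|^s$, then $M_{0,p,s}f(0)\le C$. Testing on all such $f$ with compact support, we would get $\int|y|^s|k(y)|\,dy<\infty$, where $\widehat k(\xi)=\xi^r\psi^1(\xi)$. Since $k$ is bounded, this would imply $\widehat k\in C^r$. But the $r$th derivative of $\widehat k$ jumps at the origin.

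\emph{The case $\beta=\frac12+\max\{s,0\}$.} Take a single multiplier $\mu\in C_c^\infty(1,2)$ with center~$0$. By homogeneity, we would have $M_{r,p,s}(Tf)\le C\|\mu\|_{H^\beta}M_{0,p,s}f$.

Let $s\ge0$. Using~\eqref{Test} with $|f(y)|\le|y|^s$, we get $\int|y|^s|\widehat u|\le C\|u\|_{H^\beta}$ for all $u\in C_c^\infty(1,2)$. Take a fixed nonzero $\eta\in C_c^\infty(1,2)$, put
$$
u(\xi)=\eta(\xi)\sum_{k=1}^N\pm k^{-1-s}e^{2\pi\mathrm{i}\,k\xi},
$$
and average over the signs. The left-hand side is at least $c\log N$, as one sees by integrating over the intervals $|y-k|\le\frac12$. The right-hand side is at most $C\sqrt{\log N}$, a contradiction.

Let $s<0$. Take $f(y)=e_\xi(y)\eta(y/\rho)$, where now $\eta\in C_c^\infty(-1,1)$ is nonzero. Then $M_{0,p,s}f(0)\le C\rho^{-s}$, and $|Tf(\rho y)|\to|\mu(\xi)\eta(y)|$ uniformly as $\rho\to\infty$. By the remark at the beginning of the section, we would get $|\mu(\xi)|\le C\|\mu\|_{H^{1/2}}$. This is false, because $H^{1/2}(\R)$ contains unbounded functions.

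\section{Covering lemma}\label{CoverSec}
It remains to prove Lemma~\ref{Cover}. We enlarge the sides of the boxes one at a time. Put $R^0=R$ and $\Omega_0=\Omega$. Suppose that the boxes $R^{\nu-1}$ and their union $\Omega_{\nu-1}$ are defined. Replace the $\nu$th side $R_\nu$ of $R^{\nu-1}$ by $R_\nu^{(k)}$, with $k\ge0$ as large as possible subject to the condition that more than half of the new box lies in $\Omega_{\nu-1}$. Call this number $k_\nu(R)$, call the new box $R^\nu$, and put $\Omega_\nu=\bigcup_RR^\nu$. Then
$$
\Omega_\nu\subset\{\mathcal M\chi_{\Omega_{\nu-1}}>1/2\},\qquad\widetilde\Omega\subset\{\mathcal M\chi_{\Omega_d}\ge3^{-n}\},
$$
and part~1) follows from the $L^2$-boundedness of $\mathcal M$.

For part~2), we first show that for every subfamily $\mathcal Q\subset\mathcal R$ on which $k_\nu(R)$ equals a constant $k$,
\begin{equation}\label{Step}
\sum_I\Big|\bigcup_{R\in\mathcal Q,\ R_\nu=I}R^{\nu-1}\Big|\le C(k+1)\Big|\bigcup_{R\in\mathcal Q}R^{\nu-1}\Big|,
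\end{equation}
where $I$ runs over the dyadic cubes in $\R^{n_\nu}$. Let $Z\subset\Omega_{\nu-1}$ be the union on the right. Denote the variables other than $x_\nu$ by $x'$, and put $Z_I=\{x'\colon I\times\{x'\}\subset Z\}$. If $R\in\mathcal Q$ and $R^{\nu-1}=I\times S$, then $S\subset Z_I$. By the maximality of $k$, we also have $|S\cap Z_{I^{(k+1)}}|\le|S|/2$. So at least half of $S$ lies in $Z_I\setminus Z_{I^{(k+1)}}$. By the maximal theorem in the variables $x'$, the term with index $I$ in~\eqref{Step} is at most
$$
C\,\big|I\times(Z_I\setminus Z_{I^{(k+1)}})\big|.
$$
These sets lie in $Z$, and each point $x$ belongs to at most $k+1$ of them. Indeed, the cubes $I\ni x_\nu$ with $x'\in Z_I$ form a chain that contains all the smaller dyadic cubes through $x_\nu$, and only its $k+1$ largest elements can contribute. This proves~\eqref{Step}.

Finally, let $A=\{\nu_1>\nu_2>\dots>\nu_l\}$ and $k\in\Z_+^A$. We apply~\eqref{Step} with $\nu=\nu_1$ to the family $\{R\colon k_A(R)=k\}$; the union on the right lies in $\Omega_d$. This splits the family into groups according to the side $R_{\nu_1}$. To each group we apply~\eqref{Step} with $\nu=\nu_2$. Since $R^{\nu_2-1}\subset R^{\nu_1-1}$, the new right-hand side is controlled by the term that this group contributed at the previous step. After $l$ steps the groups are exactly the families $\mathcal R_{I,k}$. As $R\subset R^{\nu_l-1}$, we obtain
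$$
\sum_I\Big|\bigcup\mathcal R_{I,k}\Big|\le C|\Omega_d|\prod_{\nu\in A}(1+k_\nu)\le C|\Omega|\prod_{\nu\in A}(1+k_\nu),
$$
as required.

\begin{thebibliography}{99}
\bibitem{Bo} J.~Bourgain, \emph{On square functions on the trigonometric system}, Bull. Soc. Math. Belg. S\'er.~B 37 (1985), 20--26.
\bibitem{CaSe} A.~Carbery and A.~Seeger, \emph{$H^p$- and $L^p$-variants of multiparameter Calder\'on--Zygmund theory}, Trans. Amer. Math. Soc. 334 (1992), 719--747.
\bibitem{ChFe} S.-Y.~A.~Chang and R.~Fefferman, \emph{A continuous version of duality of $H^1$ with $\BMO$ on the bidisc}, Ann. of Math. 112 (1980), 179--201.
\bibitem{DFPR} F.~Di~Plinio, M.~Fl\'orez-Amatriain, I.~Parissis, and L.~Roncal, \emph{Pointwise localization and sharp weighted bounds for Rubio de Francia square functions}, Publ. Mat. 69 (2025), 445--471.
\bibitem{FeSt} C.~Fefferman and E.~M.~Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.
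\bibitem{Hi} I.~I.~Hirschman, \emph{The decomposition of Walsh and Fourier series}, Mem. Amer. Math. Soc. 15 (1955).
\bibitem{Jo1} J.-L.~Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoam. 1:3 (1985), 55--91.
\bibitem{Jo2} J.-L.~Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. 96 (1986), 593--598.
\bibitem{KiPa} S.~V.~Kislyakov and D.~V.~Parilov, \emph{On the Littlewood--Paley theorem for arbitrary intervals}, Zap. Nauchn. Sem. POMI 327 (2005), 98--114.
\bibitem{Kr} S.~Kr\'ol, \emph{A counterexample to the weighted endpoint estimate for the Rubio de Francia square function}, arXiv:2612.02871.
\bibitem{La} M.~T.~Lacey, \emph{Issues related to Rubio de Francia's Littlewood--Paley inequality}, NYJM Monographs 2, 2007.
\bibitem{MaOs} E.~Malinnikova and N.~N.~Osipov, \emph{Two types of Rubio de Francia operators on Triebel--Lizorkin and Besov spaces}, arXiv:1705.02228.
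\bibitem{Os1} N.~N.~Osipov, \emph{Littlewood--Paley inequality for arbitrary rectangles in $\R^2$ for $0<p\le2$}, St.~Petersburg Math. J. 22:2 (2011), 293--306.
\bibitem{Os2} N.~N.~Osipov, \emph{One-sided Littlewood--Paley inequality in $\R^n$ for $0<p\le2$}, Zap. Nauchn. Sem. POMI 376 (2010), 88--115.
\bibitem{Os} N.~N.~Osipov, \emph{The Littlewood--Paley--Rubio de Francia inequality in Morrey--Campanato spaces}, Sb. Math. 205:7 (2014), 1004--1023; arXiv:1211.0696.
\bibitem{Pi} J.~Pipher, \emph{Journ\'e's covering lemma and its extension to higher dimensions}, Duke Math. J. 53 (1986), 683--690.
\bibitem{Ru} J.~L.~Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoam. 1:2 (1985), 1--14.
\bibitem{Ru2} J.~L.~Rubio de Francia, \emph{Transference principles for radial multipliers}, Duke Math. J. 58 (1989), 1--19.
\bibitem{ShSh} V.~Shakhmurov and R.~Shahmurov, \emph{A counterexample to Rubio de Francia's weighted Littlewood--Paley conjecture}, arXiv:2611.36754.
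\end{thebibliography}

\end{document}
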